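\documentclass[10pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip,titlesec}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\titleformat{\section}{\large\bfseries}{\thesection}{1em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}

\title{\Large The Competitive Ratio of Energy-Constrained Graph Exploration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In energy-constrained exploration, every edge of an unknown graph must be traversed by walks of bounded length that start at a common base. In the \emph{team} version, each robot can make $B$ moves, and the cost is the number of robots. In the \emph{piecemeal} version, introduced by Betke, Rivest and Singh, one robot with a tank of size $2B$ returns to the base to refuel, and the cost is the number of trips. Earlier competitive guarantees for graphs require either a tree or a budget well above the radius. We remove both assumptions. One deterministic algorithm is $O(\log B)$-competitive on all graphs, in both versions. If the budget is $1+\alpha$ times the radius, its ratio is $O(\log(1/\alpha))$ for small $\alpha$, where $O(1/\alpha)$ was known. These bounds are optimal for piecemeal exploration, even with randomization. For teams with global communication, the same algorithm is $8$-competitive on trees, improving on $O(\log B)$. This constant does not extend to graphs: every deterministic algorithm has ratio $\Omega(\log B/\log\log\log B)$, even if it controls all robots concurrently. The last bound is derived from a recursive two-player game.
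\end{abstract}

\section{Introduction}
A robot that maps an unknown environment can only travel as far as its battery allows. Two models of this constraint have been studied on graphs. In piecemeal exploration \cite{BRS}, a single robot makes a series of round trips from a base. In team exploration \cite{DDK}, robots leave the base with $B$ units of energy each and need not come back. In both cases the graph is revealed as it is visited. The number of trips or robots is compared with the number that would suffice if the graph were known.

\subsection{Main result} We determine the competitive ratio of piecemeal exploration on arbitrary graphs, up to a constant factor and for every tank size. For a tank of size $2B$ and graphs of radius $r\le B$, it is
\[
\Theta\Big(1+\log\frac{B}{B-r+1}\Big),
\]
for deterministic and for randomized algorithms. The upper bound comes from a \emph{rope-cutting algorithm}, in which robots share out the stacks of interrupted depth-first searches. The algorithm has the same guarantee for team exploration with global communication, and there it is $8$-competitive on trees.

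A team has an ability that a single robot lacks: some robots can wait while others scout ahead. We show that this improves the deterministic ratio on arbitrary graphs by a factor of at most $O(\log\log\log B)$. The proof uses the \emph{bypass game}, in which an adversary reveals a new part of the graph after many of the robots that could have reached it have moved on. We do not close this triple-logarithmic gap, and this lower bound does not cover randomized algorithms.

\subsection{Competitive analysis of energy-constrained exploration} Betke, Rivest and Singh \cite{BRS} studied piecemeal exploration of grids with rectangular obstacles, assuming a tank of size $2(1+\alpha)r$ for a constant $\alpha>0$. Under this assumption, arbitrary graphs were explored in a nearly linear number of moves in \cite{ABRS,AK}. Duncan, Kobourov and Kumar \cite{DKK} then used $O(|E|/\alpha)$ moves, which gives a competitive ratio of $O(1/\alpha)$ for $\alpha\le1$. The number of moves in excess of $|E|$ was recently studied in \cite{DDL}.

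Das, Dereniowski and Uzna\'nski \cite{DDU} pointed out that these guarantees break down when the tank is just large enough to reach the whole graph. They handled this case on weighted trees, where a depth-first search cut into trips is $10$-competitive. That method does not extend to arbitrary graphs.

A related line of work concerns the coverage of planar regions by a robot with position and obstacle sensors. Shnaps and Rimon \cite{SR} gave an upper bound linear in the battery capacity and a logarithmic lower bound. Logarithmic and constant ratios were later reported for cell-based versions \cite{SDK,DS}. Our Proposition~\ref{prop:seq} is a counterpart of the lower bound of \cite{SR} for graphs, randomized algorithms and all values of $\alpha$.

For teams, Das, Dereniowski and Karousatou \cite{DDK} obtained the ratio $O(\log B)$ on trees. They showed that it is optimal if robots communicate only when they meet. This leaves open whether the logarithm is needed under global communication, and what can be achieved beyond trees. For a team of fixed size, one can instead minimize the energy per robot \cite{DLS} or maximize the number of visited vertices \cite{BCDHK}. Table~\ref{tab} compares our bounds with the best ones that we know of.

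\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{||l|c|c||}
\hline
Setting & Earlier work & This work\\
\hline\hline
Piecemeal, all graphs, $1/r\le\alpha\le1/2$ & $O(1/\alpha)$ \cite{DKK} & $\Theta(\log(1/\alpha))$\\
Piecemeal, all graphs, $\alpha=0$ & -- & $\Theta(\log B)$\\
Team, trees & $O(\log B)$ \cite{DDK} & at most $8$\\
Team, all graphs & -- & $O(\log B)$ and $\Omega\big(\frac{\log B}{\log\log\log B}\big)$\\
\hline
\end{tabular}
\caption{Deterministic competitive ratios. Teams use global communication.}
\label{tab}
\end{table}

\subsection{Notations and definitions} The graph $G=(V,E)$ is finite, connected, undirected and unweighted. It has a base $s$ and at least one edge. Vertices have distinct identifiers, and the edges at each vertex have local port numbers. A robot arriving at a vertex sees its identifier, its degree and the port of arrival. All observations are shared at once.

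The \emph{depth} $d(v)$ of a vertex is its distance from $s$. The depth $d(e)$ of an edge is the smaller depth of its endpoints. A move is \emph{upward} if it decreases the depth and \emph{downward} if it increases it. Given an integer budget $B\ge1$, the \emph{slack} of a vertex or an edge is $\sigma(\cdot)=B-d(\cdot)$. An edge is \emph{reachable} if its slack is positive. The \emph{margin} $\Delta\in\{1,\dots,B\}$ is the least slack of a reachable edge. The radius $r$ is the least budget that makes all edges reachable, so $\Delta=B-r+1$ when $B\ge r$.

A \emph{route} is a walk of at most $B$ edges starting at $s$. We write $\OPT$ for the least number of routes that cover all reachable edges. A \emph{team algorithm} has an unlimited supply of robots at $s$, each able to make $B$ moves. At each step it moves one robot of its choice, and it must traverse all reachable edges. Its cost is the number of robots used. It is \emph{sequential} if it never moves a robot again once a later robot has started, and \emph{concurrent} if there is no such restriction.

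For a tank of size $F$, a \emph{trip} is a closed walk from $s$ with at most $F$ edges. A \emph{piecemeal algorithm} covers $E$ by successive trips, assuming that this is possible. In this setting we put $B=\lfloor F/2\rfloor$. An algorithm is $c$-competitive if its expected cost on every fixed instance is at most $c$ times the offline optimum.

\subsection{Preliminaries} Our first result is an upper bound in the more restrictive of the two team models.

\begin{theorem}[Upper bound]\label{th:upper}
A deterministic sequential algorithm, which knows only $B$, uses at most
\[
8\big(1+\ln(B/\Delta)\big)\OPT+2
\]
robots on every graph, and at most $8\,\OPT-2$ robots on every tree.
\end{theorem}

If $B\ge(1+\alpha)r$, then $B/\Delta\le1+1/\alpha$. The next lemma transfers the bound to a single robot.

\begin{lemma}\label{lem:trips}
A $c$-competitive sequential algorithm yields a $(3c+1)$-competitive piecemeal algorithm.
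\end{lemma}
\begin{proof}
Let $k$ be the optimal number of trips. The reachable edges of a trip are covered by three routes: one from each end of the trip, and one for a possible middle edge. Hence $\OPT\le3k$. The robot follows each route of the sequential algorithm and then retraces it. This takes at most $3ck$ trips, after which it knows a shortest path to every vertex. An edge can remain unexplored only if $F=2B+1$ and both its endpoints have depth $B$. A trip contains at most one such edge, so there are at most $k$ of them. The robot spends one trip on each.
\end{proof}

Together with the lower bound of Section~\ref{sec:seq}, this gives the following.

\begin{theorem}[Piecemeal and sequential exploration]\label{th:piece}
For all $1\le\Delta\le B$, the optimal competitive ratio of piecemeal exploration on graphs of margin $\Delta$ is $\Theta(1+\log(B/\Delta))$, with or without randomization. The same holds for sequential team exploration.
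\end{theorem}

The graphs of Section~\ref{sec:seq} are explored optimally by two robots that wait for each other. Concurrent algorithms therefore call for a different construction, which is the main technical part of the paper.

\begin{theorem}[Concurrent exploration]\label{th:conc}
Let $\Lambda=\log_2(B/\Delta)$ be larger than an absolute constant. Every deterministic concurrent algorithm has competitive ratio $\Omega(\Lambda/\log\log\Lambda)$ on graphs of margin $\Delta$. For $\Delta=1$, this is $\Omega(\log B/\log\log\log B)$.
\end{theorem}

\subsection{Paper outline} Section~\ref{sec:alg} proves Theorem~\ref{th:upper}, and Section~\ref{sec:seq} completes the proof of Theorem~\ref{th:piece}. Section~\ref{sec:game} analyzes the bypass game, from which Section~\ref{sec:red} derives Theorem~\ref{th:conc}. Appendix~\ref{app} verifies two counting properties of the board. We have not tried to optimize constants.

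\section{The rope-cutting algorithm}\label{sec:alg}

\subsection{Algorithm description} The algorithm maintains a collection of edge-disjoint trails in the explored graph, called \emph{ropes}. A rope with no edge is \emph{trivial}. Initially there is one trivial rope, at $s$. Let $\hat d(v)$ be the distance from $s$ to $v$ in the explored graph.

\textbf{Rounds.} As long as some rope has a vertex with $\hat d<B$, choose a rope vertex $v$ that minimizes $\hat d$. Cut a rope at one occurrence of $v$. This gives two ropes, possibly trivial, each with an end at $v$. For each of them in turn, a new robot walks to $v$ along a shortest explored path and takes that end. We say that the robot \emph{starts work} at $v$.

\textbf{Work.} The robot repeatedly applies the first rule that fits.
\begin{itemize}
\item[R1.] If its rope is trivial and its vertex has no unexplored edge, it deletes the rope and stops.
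\item[R2.] If it has no energy left, it stops and leaves the rope in place. We then call the robot \emph{spent}.
\item[R3.] If its vertex has an unexplored edge, it crosses that edge and adds it to the rope.
\item[R4.] Otherwise it crosses the edge at its end of the rope and removes it from the rope.
\end{itemize}
Moves under R3 and R4 are \emph{working moves}. Each edge is laid once and removed at most once, so it carries at most two working moves.

Resuming depth-first search from the nearest unfinished piece is an idea of \cite{DKK}. On trees, the algorithm of \cite{BCDHK} also splits the highest unfinished piece between two robots.

\begin{lemma}\label{lem:basic}
The algorithm terminates and explores every reachable edge. A spent robot that starts work at $v$ makes exactly $\sigma(v)\ge1$ working moves. If $f$ robots are spent, then at most $2f+2$ robots are used.
\end{lemma}
\begin{proof}
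A vertex leaves a rope only when it has no unexplored edge. So every visited vertex with an unexplored edge lies on a rope. Consequently, if a shortest path from $s$ is not fully explored, its first unexplored edge starts at a rope vertex $u$ with $\hat d(u)=d(u)$. By minimality, the vertex $v$ chosen in a round satisfies $\hat d(v)=d(v)$, which gives the second claim. For the same reason, some rope vertex has $\hat d<B$ as long as a reachable edge is unexplored.

After $t$ rounds, $2t$ robots have been used. Each cut adds one rope, so at most $t+1$ of them have deleted a rope. Hence $f\ge t-1$, that is, $2t\le2f+2$. Finally $f\le2|E|$, so the algorithm terminates.
\end{proof}

\subsection{Rope-cutting on arbitrary graphs}
\begin{proposition}\label{prop:graphs}
At most $4(1+\ln(B/\Delta))\OPT$ robots are spent.
\end{proposition}
\begin{proof}
Give each reachable edge $e$ the price $1/\sigma(e)$. The $i$-th edge of a route has slack at least $\max\{B-i+1,\Delta\}$. The edges of a route thus have total price at most
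\[
\sum_{j=1}^B\frac1{\max\{j,\Delta\}}\le1+\ln(B/\Delta).
\]
Each edge carries at most two working moves, so all working moves together have price at most $2(1+\ln(B/\Delta))\OPT$. A spent robot that starts work at $v$ makes $\sigma(v)$ working moves, all on edges of slack at most $2\sigma(v)$. These moves have total price at least $1/2$.
\end{proof}

\subsection{Rope-cutting on trees} On a tree, the logarithm can be removed because the number of optimal routes entering a subtree is an integer. This use of integrality follows the heavy-cluster bound of Nagarajan and Ravi \cite{NR} for offline vehicle routing.

\begin{proposition}\label{prop:trees}
If $G$ is a tree, at most $4\,\OPT-2$ robots are spent.
\end{proposition}
\begin{proof}
Discard the vertices of depth greater than $B$, and let $T_v$ be the subtree rooted at $v$.

We claim that every rope consists of two \emph{legs}: possibly trivial paths that descend from a common top vertex, each laid by a single robot. Indeed, a rope is always cut at its top $v$, so each robot receives one leg. Unexplored edges lead downward. While the robot works, its rope therefore consists of a bottom part of the leg it received, together with a descending path that it laid itself from the top of that part. This proves the claim, and also shows that the robot stays in $T_v$.

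Join two robots if they make working moves on a common edge. By the claim, each robot is joined to at most one earlier robot, so this graph is a forest. Two-color it, and let $\mathcal R$ be the set of spent robots of one color. It suffices to show that $|\mathcal R|\le2\,\OPT-1$.

Let $a(v)$ be the number of robots of $\mathcal R$ that start work in $T_v$. Fix an optimal solution, and let $o(v)\ge1$ be the number of its routes that visit $v$. We prove by induction from the leaves that
\[
a(v)\le2o(v)-1 .
\]
Assume $a(v)\ge1$, so that $\sigma(v)\ge1$. Each of these $a(v)$ robots reaches $v$ directly and then makes exactly $\sigma(v)$ moves in $T_v$. For a proper descendant $u$ of $v$, let $\lambda(u)$ count their moves on the edge above $u$. Of these moves, $a(u)$ are made on the way to work, and the others are working moves of a single robot.

If that robot both lays and removes the edge, it has explored all of $T_u$ and left no rope there. Then $a(u)=0$ and $\lambda(u)=2\le2o(u)$. Otherwise $\lambda(u)\le a(u)+1\le2o(u)$ by induction. A route visits at most $\sigma(v)$ proper descendants of $v$, so
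\[
a(v)\sigma(v)=\sum_u\lambda(u)\le2\sum_u o(u)\le2o(v)\sigma(v).
\]
If the last inequality is tight, some route descends straight from $v$ to a vertex $u$ of depth $B$. No robot starts work at $u$ or comes back from $u$. Hence $\lambda(u)\le1<2o(u)$, and the first inequality is strict. In all cases $a(v)<2o(v)$. Taking $v=s$ finishes the proof.
\end{proof}

Theorem~\ref{th:upper} follows from Lemma~\ref{lem:basic} and Propositions~\ref{prop:graphs} and~\ref{prop:trees}.

\section{A lower bound for sequential exploration}\label{sec:seq}

\begin{proposition}\label{prop:seq}
Every randomized piecemeal or sequential algorithm has competitive ratio at least $\frac16(1+\log_5(B/\Delta))$ on planar graphs of maximum degree at most $4$ and margin $\Delta$.
\end{proposition}
\begin{proof}
Let $h=\lfloor\log_5(B/\Delta)\rfloor$. We may assume $h\ge1$. Put $\tau_i=5^{h-i}\Delta$ for $0\le i\le h$. Join $s$ to a vertex $v_0$ by a path of length $B-\tau_0$. For $1\le i\le h$, join $v_{i-1}$ to $v_i$ by two paths of length $4\tau_i$, which form \emph{cycle $i$}. Attach a pendant edge to $v_h$. Then $\sigma(v_i)=\tau_i$, and the margin is $\Delta$. Two routes, or one trip, cover the graph.

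Choose the identifiers and port numbers uniformly at random. By averaging, it suffices to bound the expected cost of a deterministic algorithm. Below, a walk is a route or a trip of the algorithm. A walk \emph{breaks} cycle $i$ if it is the first to reach slack $2\tau_i$. If it has made $b$ upward moves by then, its length so far is $B-2\tau_i+2b$. For a route this forces $b\le\tau_i$. For a trip, which must still return, it forces $b\le2\tau_i$.

Condition on the history up to the moment when a walk breaks cycle $i<h$. Consider three \emph{arms} of length $3\tau_{i+1}$ starting at $v_i$. Two descend into cycle $i+1$. The third ascends the path of cycle $i$ that the walk is not on. All their vertices have slack less than $2\tau_i$, so none has been visited. Rotating the labels of the three arms, including their ports at $v_i$, therefore preserves the conditional distribution.

Under the three rotations of a labeling, the algorithm makes the same observations until the walk stops, returns to $v_{i-1}$, or reaches the tip of an arm. If it stops, it does not break cycle $i+1$. If it returns to $v_{i-1}$, it has made at least $3\tau_i>2\tau_{i+1}$ upward moves, and can no longer break that cycle. If it reaches a tip, then under one of the three rotations this is the tip of the ascending arm. It has then made at least $3\tau_{i+1}$ upward moves, with the same consequence.

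So cycles $i$ and $i+1$ are broken by different walks with probability at least $1/3$. The walks are performed one after another, hence their expected number is at least $1+(h-1)/3$. The ratio is at least $(h+2)/6$.
\end{proof}

\section{The bypass game}\label{sec:game}

\subsection{Game description} Covering a graph by robots that only move downward resembles on-line chain partitioning of up-growing orders, where Felsner \cite{Fel} showed that no constant ratio is possible. Our setting has two further difficulties. Scouts can inspect the graph in any order, and a few robots can move upward to collect what the others missed. We thus need a graph in which the robots that keep descending miss a constant fraction of all the work, even with the help of scouts.

Fix a prime $p\ge100$, and set
\[
Q=2p^2+2p+5,\qquad W_j=p^{2j+3},\qquad \rho=1-\frac1{15000\,p}.
\]
A \emph{point} is an element of $\mathbb F_p^2$. A \emph{line} is an affine line that is neither horizontal nor vertical. There are $p^2-p$ lines, each with $p$ points. Each point lies on $p-1$ lines, and two points lie on at most one common line.

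\textbf{Blocks.} A block $X$ has a rank $j\ge0$, a height $H(X)$ that is a positive multiple of $2Q^j$, an entry vertex and an exit vertex. It is built from descending paths with new interior vertices, called \emph{links}.

A block of rank $0$ and height $H$ has $p^3$ vertices called \emph{sites}. Each site has \emph{weight} $H$, and is joined to the entry and to the exit by links of length $H/2$.

A block $X$ of rank $j+1$ and height $Qg$ has \emph{children}, which are blocks of rank $j$ arranged in four stages:
\begin{itemize}
\item[--] stage 1 has a child $X^1_x$ of height $p^2g$ for each point $x$;
\item[--] stages 2, 3 and 4 have children $X^2_\ell$, $X^3_\ell$ and $X^4_\ell$ for each line $\ell$, of heights $pg$, $p^2g$ and $pg$ respectively.
\end{itemize}
The links of $X$ have length $g$. They leave children at their exits and arrive at their entries, as follows:
\[
\text{entry}\to X^1_x,\qquad X^1_x\to X^2_\ell\ \text{ whenever }x\in\ell,\qquad X^2_\ell\to X^3_\ell\to X^4_\ell\to\text{exit}.
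\]
A block contains its children, but the phrase ``links of $X$'' excludes the links of its children.

\textbf{The board.} The board is a path from $s$ followed by a chain of \emph{top blocks}. The exit of each top block is the entry of the next.

\textbf{Player.} The player has robots at $s$ and moves them one edge at a time, in any order and in any direction. A site is \emph{fresh} until it is visited. A block is \emph{exhausted} if it contains no fresh site. The game ends when all blocks are exhausted.

A robot \emph{slips} in $X$ when it finishes crossing a link of $X$ from its lower end to its upper end. It is \emph{steady for $X$} as long as it has slipped neither in $X$ nor in a block containing $X$.

\textbf{Adversary.} Every block $X$ of positive rank is initially \emph{closed}. The adversary \emph{opens} it as soon as half of its stage-2 children, or half of its stage-4 children, are exhausted. Let $\mathcal E$ be this set of $p(p-1)/2$ exhausted children. One move exhausts at most one child of $X$. So at this moment, at least half of the children in each of stages 2 and 4 are not exhausted.

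For a point $x$, let $z_x$ be the number of robots that have so far passed through $X^1_x$ and then reached a member of $\mathcal E$, while steady for $X$. Put $z(\ell)=\sum_{x\in\ell}z_x$. The adversary proceeds as follows.
\begin{itemize}
\item[--] Among the lines $\ell$ for which $X^2_\ell$ is not exhausted, it picks a line $\ell^*$ that maximizes $z(\ell)$.
\item[--] It picks a fresh site $y$ in $X^2_{\ell^*}$ and a fresh site $y'$ in some stage-4 child. These two children are the \emph{hosts} of $X$.
\item[--] It adds $p$ new children $Y_1,\dots,Y_p$ of height $p^2g$ to stage 3. They form the \emph{bypass}. It adds links $y\to Y_t\to y'$ to $X$, with lengths chosen so that each $Y_t$ spans the same depths as the rest of stage 3.
\end{itemize}
Opening changes no depth, and every edge still joins two consecutive depths. Every link of a block $X$ has length at least $H(X)/Q$. Sites are added only to blocks that contain a fresh site, so an exhausted block stays exhausted. The board changes finitely many times, and at the end of the game no block is closed.

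\textbf{Score.} On the final board, a block is \emph{retained} if it is not a host and is not contained in a host. A retained block meets the rest of the board only at its entry and its exit. A site is retained if its rank-0 block $X$ is. It is \emph{scored} if, in addition, its first visitor is steady for $X$ on arrival.

For a retained block $X$, let $S(X)$ be the total weight of its scored sites. Let $N(X)$ be the number of robots that reach its entry, while steady for $X$, before $X$ is exhausted.

\subsection{Size of the board} A team of about $W_j$ descending robots that knows the final board can collect a weight of about $HW_j$.

\begin{lemma}[see Appendix~\ref{app}]\label{lem:size}
Let $X$ be a block of rank $j\le p^2/8$ and height $H$ on the final board.
\begin{itemize}
\item[(a)] The edges of $X$ are covered by at most $2W_j$ descending paths from its entry to its exit.
\item[(b)] If $X$ is retained, its retained sites have total weight at least $HW_j/2$.
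\end{itemize}
\end{lemma}

\subsection{Bounding the score} With a team of similar size, the player scores much less.

\begin{theorem}\label{th:game}
In every completed game, every retained block $X$ of rank $j$ satisfies
\[
S(X)\le\rho^j\,H(X)\sqrt{N(X)\,W_j}.
\]
\end{theorem}

We first describe how steady robots move. Let $X$ be retained. Contract each child of $X$. For every block that properly contains $X$, contract each of its children that does not contain $X$. Contract the parts of the board before and after the top block of $X$ into the entry and the exit of that top block. The remaining links, directed downward, form an acyclic digraph. A robot follows a directed path in this digraph for as long as it is steady for $X$.

We call the part of this path inside $X$ the robot's \emph{itinerary}. A nonempty itinerary starts at the entry of $X$. It contains at most one child of each stage, or at most one site if $X$ has rank $0$.

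We also need a standard second-moment estimate for points and lines.

\begin{lemma}\label{lem:lines}
Let nonnegative numbers $z_x$, indexed by points, have sum $Z>0$ and satisfy $z_x\le0.04\,Z/p$. Every set containing at least half of the lines contains a line with $z(\ell)\ge Z/(2p)$.
\end{lemma}
\begin{proof}
The incidence properties give $\sum_\ell z(\ell)=(p-1)Z$ and $\sum_\ell z(\ell)^2\le(p-1)\sum_xz_x^2+Z^2\le1.04\,Z^2$. Hence
\[
\sum_\ell\big(z(\ell)-Z/p\big)^2=\sum_\ell z(\ell)^2-(1-1/p)Z^2\le0.05\,Z^2 .
\]
If $p(p-1)/2\ge0.49p^2$ lines had $z(\ell)<Z/(2p)$, this sum would exceed $0.12\,Z^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:game}]
Write $N=N(X)$. In rank $0$, each scored site lies on the itinerary of one of the $N$ robots. Thus $S(X)\le H(X)\min\{N,W_0\}\le H(X)\sqrt{NW_0}$.

Now let $X$ have rank $j+1$ and height $Qg$. Let $\mathcal E$, $z$ and $\ell^*$ be as at the opening of $X$. For a child $D\notin\mathcal E$, let $n(D)$ be the number of robots counted in $N$ whose itinerary contains $D$. For $D\in\mathcal E$, let $n(D)$ count only those whose itinerary had reached $D$ when $X$ was opened.

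Every child is exhausted no later than $X$, and the members of $\mathcal E$ are exhausted by the time of the opening. A robot that is steady for $D$ is steady for $X$. Hence $N(D)\le n(D)$ for every retained child $D$. The numbers $n(D)$ of any one stage sum to at most $N$. If $N=0$, induction gives $S(X)=0$, so we assume $N>0$.

\emph{Step 1: uneven loads reduce the score.} Put $\nu=N/p^2$ and $u_D=\sqrt{n(D)/\nu}$. For stage $i$, define
\[
\delta_i=p^2-\sum_{D\text{ in stage }i}u_D .
\]
A stage has at most $p^2$ children, and their values $u_D^2$ sum to at most $p^2$. Expanding the square gives
\begin{equation}\label{eq:dev}
\sum_{D\text{ in stage }i}(1-u_D)^2\le2\delta_i .
\end{equation}
In particular $\delta_i\ge0$. Let $\delta=\delta_1+\delta_3+(\delta_2+\delta_4)/p$. We apply the induction hypothesis to the retained children and add nonnegative terms for the two hosts. Since $p^2\sqrt{\nu W_j}=\sqrt{NW_{j+1}}$, we obtain
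\[
S(X)\le\rho^j\sqrt{\nu W_j}\,\sum_DH(D)\,u_D=\rho^j\sqrt{NW_{j+1}}\;g\,(2p^2+2p-\delta).
\]
It suffices to prove $\delta\ge p/5000$. The last factor is then at most $Q-p/5000\le\rho Q$, because $Q\le3p^2$.

Suppose that $\delta<p/5000$. By \eqref{eq:dev} and the triangle inequality, every set $\mathcal D$ of children of one stage satisfies
\begin{equation}\label{eq:even}
\bigg|\Big(\frac1\nu\sum_{D\in\mathcal D}n(D)\Big)^{1/2}-|\mathcal D|^{1/2}\bigg|\le
\begin{cases}
0.02\sqrt p&\text{in stages 1 and 3},\\
0.02\,p&\text{in stages 2 and 4}.
\end{cases}
\end{equation}

\emph{Step 2: many robots from the points of $\ell^*$ have moved on.} Let $Z=\sum_xz_x=\sum_{D\in\mathcal E}n(D)$. Since $|\mathcal E|\ge(0.7p)^2$, inequality \eqref{eq:even} gives
\[
Z\ge0.68^2p^2\nu\ge0.46\,p^2\nu .
\]
Applying \eqref{eq:even} to a single stage-1 child and using $p\ge100$, we get
\[
z_x\le n(X^1_x)\le(1+0.02\sqrt p)^2\nu\le0.0144\,p\nu\le0.04\,Z/p .
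\]
The adversary maximized $z(\ell)$ over at least half of the lines. Lemma~\ref{lem:lines} therefore gives $z(\ell^*)\ge0.23\,p\nu$.

\emph{Step 3: too few robots are left for the bypass.} An itinerary that enters the bypass passes through $X^1_x$ for some $x\in\ell^*$, and then through $X^2_{\ell^*}$. No robot counted in $Z$ has such an itinerary. Indeed, if $\mathcal E$ lies in stage 2, that robot used a stage-2 child other than $X^2_{\ell^*}$. If $\mathcal E$ lies in stage 4, it passed stage 3 before the bypass existed. Applying \eqref{eq:even} to the $p$ children $X^1_x$ with $x\in\ell^*$, we find
\[
\sum_{t=1}^pn(Y_t)\le\sum_{x\in\ell^*}n(X^1_x)-z(\ell^*)\le(1.02^2-0.23)\,p\nu<0.82\,p\nu .
\]
But \eqref{eq:even} applied to the bypass gives $\sum_tn(Y_t)\ge0.98^2p\nu>0.96\,p\nu$. This is a contradiction.
\end{proof}

\section{From the bypass game to concurrent exploration}\label{sec:red}
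By Theorem~\ref{th:game}, a team of moderate size leaves a constant fraction of the weight of each top block to robots that have slipped. We now use the energy budget to show that one robot can do a significant share of this work in only $O(\log Q)$ top blocks.

\subsection{The cost of slipping}
\begin{lemma}\label{lem:slip}
Suppose that a robot makes $b$ upward moves in total. The retained but unscored sites that it is the first to visit have total weight at most $2(Q+2)b$.
\end{lemma}
\begin{proof}
Each such site lies in a retained block in which the robot slips. Let $\mathcal X$ be the family of maximal retained blocks in which it slips. These blocks are edge-disjoint, and the robot makes at least $H(X)/Q$ upward moves in each $X\in\mathcal X$. So their heights sum to at most $Qb$.

Call the set of edges of a given depth a layer. The blocks of $\mathcal X$ meet at most $Qb$ layers. In each layer, the robot makes at most one more downward move than upward moves. It therefore makes at most $Qb+2b$ moves in these blocks. To reach a retained site of weight $w$, it must cross one of the two links at that site, which have length $w/2$. Distinct sites have distinct links, and the lemma follows.
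\end{proof}

\subsection{Proof of Theorem~\ref{th:conc}} Let $P=\lceil150000\ln(4\Lambda)\rceil$, and choose a prime $p\in[P,2P]$. Put $J=\lfloor p^2/8\rfloor\ge p^2/10$ and $W=W_J$. Then
\begin{equation}\label{eq:rho}
\rho^J\le e^{-p/150000}\le\frac1{4\Lambda}.
\end{equation}
Let $m=\lfloor\Lambda-1-J\log_2Q\rfloor$. Since $J\log_2Q=O(\log^2\Lambda\,\log\log\Lambda)$, we have $m\ge\Lambda/2$ for large $\Lambda$.

\textbf{The instance.} The board has top blocks $X_1,\dots,X_m$ of rank $J$, with heights $H_i=2^{m-i+1}Q^J\Delta$. The initial path is chosen so that the exit of $X_m$ has slack $\Delta-1$, which makes the margin $\Delta$. The entry of $X_i$ then has slack
\[
2H_i-H_m+\Delta-1\le2H_i .
\]
Such an initial path exists because $2H_1\le B$.

Let a deterministic concurrent algorithm act as the player. The adversary attaches new links only at unvisited vertices, so it never contradicts an earlier observation. The execution is therefore the same as on the final board $G$, fixed in advance. The algorithm explores all of $G$, so the game is completed. Concatenating the paths of Lemma~\ref{lem:size}(a) gives $\OPT\le2W$.

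\textbf{Counting robots.} Let $k$ be the number of robots used. If $k>\Lambda W$, the ratio exceeds $\Lambda/2$ and we are done. Otherwise Theorem~\ref{th:game} and \eqref{eq:rho} give
\[
S(X_i)\le\rho^JH_iW\sqrt\Lambda\le H_iW/4 .
\]
By Lemma~\ref{lem:size}(b), the retained but unscored sites of $X_i$ weigh at least $H_iW/4$. Let $w_i(R)$ be the part of this weight that robot $R$ is the first to visit. Then
\begin{equation}\label{eq:total}
\sum_R\sum_{i=1}^m\frac{w_i(R)}{H_i}\ge\frac{mW}4 .
\end{equation}

Fix a robot $R$ that reaches $X_1$, and let $X_t$ be the last top block whose entry it reaches. Clearly $w_i(R)=0$ for $i>t$. For $i\le t$, the robot has at most $2H_i$ moves left when it first reaches $X_i$. A retained site of weight $w$ takes $w/2$ moves on its own links, so $w_i(R)\le4H_i$. Moreover, $R$ makes at least $B-2H_t$ downward moves, hence at most $2H_t$ upward moves. Lemma~\ref{lem:slip} then gives $w_i(R)\le4(Q+2)H_t$. Combining the two bounds,
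\[
\sum_{i=1}^m\frac{w_i(R)}{H_i}\le4\sum_{q\ge0}\min\{1,(Q+2)2^{-q}\}\le4\big(\log_2(Q+2)+3\big).
\]
With \eqref{eq:total} and $Q=O(\log^2\Lambda)$, this yields
\[
\frac k{\OPT}\ge\frac m{32\,(\log_2(Q+2)+3)}=\Omega\Big(\frac\Lambda{\log\log\Lambda}\Big),
\]
which proves the theorem. \qed

\appendix
\section{Counting arguments for Section~\ref{sec:game}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:size}(a)]
We show by induction that $\kappa_j=p^3(p^2+2)^j$ paths suffice. This is enough, since $\kappa_j\le e^{2j/p^2}W_j\le2W_j$ for $j\le p^2/8$. In rank $0$, we take one path per site.

Let $X$ have rank $j+1$. A \emph{group} of $\kappa_j$ paths can cover any child that it passes through. Every line other than $\ell^*$ has at least $p-1$ points outside $\ell^*$, and every point lies on $p-1$ lines. By Hall's theorem, we can assign distinct points $x(\ell)\in\ell\setminus\ell^*$ to the lines $\ell\ne\ell^*$. Send one group through each child $X^1_x$, and continue as follows.
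\begin{itemize}
\item[--] The group of $x(\ell)$ covers $X^2_\ell$, $X^3_\ell$ and $X^4_\ell$.
\item[--] The $p$ groups of the points of $\ell^*$ descend through $X^2_{\ell^*}$ to $y$. Each covers a different child $Y_t$ and its two links, and then descends from $y'$ to the exit. This is possible because, by induction, every site of a child lies on a descending path from the entry to the exit of that child.
\item[--] The one remaining group descends to the exit in any way.
\end{itemize}
An additional group covers $X^2_{\ell^*}$, $X^3_{\ell^*}$ and $X^4_{\ell^*}$. Only links between stages 1 and 2 can now be uncovered. There are $p^2(p-1)\le\kappa_j$ of these, and we use one more path for each. The total is at most $(p^2+2)\kappa_j=\kappa_{j+1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:size}(b)]
We show by induction that the retained weight is at least $(1-4/p^2)^jHW_j$. This is at least $HW_j/2$ for $j\le p^2/8$. In rank $0$, the weight is exactly $HW_0$.

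A retained block of rank $j+1$ and height $H=Qg$ has $2p^2$ retained children of height $p^2g$. It also has $2(p^2-p-1)$ retained children of height $pg$. Their heights sum to
\[
(2p^4+2p^3-2p^2-2p)\,g=p^2\,(Q-7-2/p)\,g\ge p^2\,(1-4/p^2)\,H,
\]
where we used $Q\ge2p^2$. Since $W_{j+1}=p^2W_j$, the induction hypothesis gives the claim.
\end{proof}

\end{document}
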